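\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

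\title[Stochastic power-law equations of arbitrary index]{Stochastic power-law equations of arbitrary non-Newtonian index: global probabilistically strong solutions and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study incompressible power-law fluids with additive noise in dimension $d\ge2$. For every index $r>2$ and every divergence free datum in $L^2\cap W^{1,r-1}$ we construct infinitely many global probabilistically strong and analytically weak solutions in $C([0,\infty);L^2\cap W^{1,r-1})$, whose laws differ at every positive time. This removes the restriction $r<\frac{3d+2}{d+2}$ from a theorem of L\"u and Zhu, and the extension is new also without noise. For every $r\neq2$ and sufficiently regular datum and noise, the solutions can be taken H\"older continuous in space with any exponent below one, which is impossible for $r=2$. The errors in the iteration are cancelled by the viscous stress instead of the convective term.
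\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the following system on the torus $\T^d$, $d\ge2$:
\begin{equation}\label{eq:pl}
\begin{aligned}
\dif u+\dv(u\otimes u)\,\dif t-\dv\cA(Du)\,\dif t+\nabla\pi\,\dif t&=\dif B,\\
\dv u&=0,\\
u(0)&=u_0.
\end{aligned}
\end{equation}
Here $u$ is the velocity, $\pi$ the pressure and $Du=\frac12(\nabla u+\nabla u^T)$ the strain rate. The viscous stress is
\begin{equation}\label{eq:A}
\cA(E)=(\nu_0+\nu_1|E|)^{r-2}E,\qquad \nu_0\ge0,\quad\nu_1>0,\quad r\in(1,\infty).
\end{equation}
The forcing $B$ is a $GG^*$-Wiener process on a given probability space $(\Omega,\mathcal F,\bP)$. It takes values in the space $L^2_\sigma$ of square integrable divergence free fields of zero mean, and throughout the paper
\begin{equation}\label{eq:noise}
\mathrm{Tr}\big((-\Delta)^{\beta}GG^*\big)<\infty\quad\text{for some }\beta>0.
\end{equation}
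The deterministic case $G=0$ is included. The fluid is shear thinning for $r<2$, Newtonian for $r=2$ and shear thickening for $r>2$.

The classical theory of \eqref{eq:pl} takes place in the energy class $L^\infty_tL^2\cap L^r_tW^{1,r}$. Without noise, Ladyzhenskaya \cite{Lad} and Lions \cite{Lio} found solutions in this class for $r\ge\frac{3d+2}{d+2}$, and Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} reached $r>\frac{2d}{d+2}$; see \cite{MNRR} for uniqueness. With noise, martingale solutions were obtained by Terasawa and Yoshida \cite{TY} and by Breit \cite{Bre}, and \cite{TY} contains pathwise uniqueness for $r\ge1+\frac d2$.

The equation makes sense under the weaker condition $|Du|^{r-1}\in L^1$. In this larger class Burczak, Modena and Sz\'ekelyhidi \cite{BMS} proved non-uniqueness for $G=0$, $d\ge3$ and $r<\frac{3d+2}{d+2}$. L\"u and Zhu \cite[Theorem 1.1]{LZ} treated the stochastic equation in the same range. Assuming \eqref{eq:noise}, $\max\{1,r-1\}\le s<\frac{2d}{d+2}$ and $u_0\in L^2_\sigma\cap W^{1,s}$, they constructed infinitely many probabilistically strong solutions in
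\[
L^p_{\rm loc}([0,\infty);L^2)\cap C([0,\infty);W^{1,s}),\qquad p<\infty .
\]
For $d=3$ and $r\ge\frac{11}5$ they also proved uniqueness in the energy class, for more regular data and noise.

Both constructions cancel an error by the product $w\otimes w$ of a perturbation $w$ and regard the viscous term as a remainder. This requires $w$ to be much smaller in $W^{1,r-1}$ than in $L^2$, which Sobolev's inequality forbids once $r\ge\frac{3d+2}{d+2}$. It is therefore natural to ask whether uniqueness holds beyond this exponent in the class where the non-unique solutions live. We show that it does not, however large $r$ is.

\subsection{Main result}

Let $(\mathcal F_t)_{t\ge0}$ be the augmented filtration generated by $u_0$ and $B$. By a \emph{solution} we mean a probabilistically strong and analytically weak one. This is an $(\mathcal F_t)$-adapted process $u$ such that, $\bP$-a.s., $u\in C([0,\infty);L^2_\sigma)$, $u(t)\in W^{1,1}$ for a.e.\ $t$, $\cA(Du)\in L^1_{\rm loc}([0,\infty);L^1)$, and
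\begin{equation}\label{eq:weak}
\langle u(t)-u_0-B(t),\varphi\rangle=\int_0^t\langle u\otimes u-\cA(Du),\nabla\varphi\rangle\,\dif t'
\end{equation}
for all $t\ge0$ and all smooth divergence free $\varphi$. Put
\[
s_r(b)=\frac b{1+b}+\frac{r-1}{1+b^{r-1}},\qquad s_*(r)=\sup_{b>0}s_r(b).
\]
The function $s_r$ is less than $r$, and it tends to $r-1$ at $0$ and to $1$ at $\infty$. If $r>2$ it exceeds $r-1$ for small $b$, and if $r<2$ it exceeds $1$ for large $b$. Hence
\[
\max\{1,r-1\}<s_*(r)<r\qquad\text{for all }r\ne2 .
\]
We work with exponents
\begin{equation}\label{eq:s}
s>1,\qquad r-1\le s<s_*(r),\qquad m:=\frac s{r-1}\in\Big[1,\frac r{r-1}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $r\in(1,\infty)\setminus\{2\}$, and let $s,m$ satisfy \eqref{eq:s}. Suppose that
\begin{equation}\label{eq:N}
\frac1r-\frac1d\le\frac1{2m}\qquad\text{or}\qquad\beta>\frac d2 .
\end{equation}
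Let $u_0\in L^2_\sigma$ $\bP$-a.s.\ be independent of $B$. Then \eqref{eq:pl} has solutions $u^j$, $j\in\N$, with
\[
u^j\in C([0,\infty);L^2)\cap C((0,\infty);W^{1,s})\qquad\bP\text{-a.s.},
\]
such that for every $t>0$ the laws of the $u^j(t)$ are pairwise different. They can be chosen so that in addition:
\begin{enumerate}
\item[(i)] if $u_0\in W^{1,s}\cap L^{2m}$ $\bP$-a.s., then $u^j\in C([0,\infty);W^{1,s})$ $\bP$-a.s.;
\item[(ii)] if $u_0$ is $\bP$-a.s.\ Lipschitz and $\beta>\frac d2$, then $u^j\in C([0,\infty);C^\alpha)$ $\bP$-a.s.\ for all $\alpha\in(0,1)$.
\end{enumerate}
\end{theorem}

In the situations of the next corollary, \eqref{eq:N} and the condition $u_0\in L^{2m}$ hold automatically. The hypotheses on the datum and the noise are then exactly those of \cite{LZ}.

\begin{corollary}\label{cor:main}
Assume only \eqref{eq:noise} on the noise.
\begin{enumerate}
\item[(a)] Let $d\ge2$ and $r>2$. Let $s=r-1$ or, if $r\ge\frac{3d+2}{d+2}$, let $s\in[r-1,s_*(r))$ be arbitrary. For every $u_0\in L^2_\sigma\cap W^{1,s}$ independent of $B$ there are infinitely many solutions in $C([0,\infty);L^2\cap W^{1,s})$.
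\item[(b)] Let $d\ge3$. For every $r\in(1,\infty)$, non-uniqueness in law holds for \eqref{eq:pl} for every initial law supported on $L^2_\sigma\cap W^{1,\max\{1,r-1\}}$.
\end{enumerate}
\end{corollary}

The part $r\le2$ of (b) is \cite[Corollary 1.2]{LZ}; our contribution to (b) is the range $r\ge\frac{3d+2}{d+2}$.

\begin{remark}
Besides removing the upper bound on $r$, Theorem \ref{thm:main} includes $d=2$, allows all finite energy data, and gives continuity in $L^2$ in place of $L^p$-integrability in time. To our knowledge the cases $r\ge\frac{3d+2}{d+2}$ and $d=2$, as well as assertion (ii), are new even for $G=0$. The theorem does not contain all of \cite[Theorem 1.1]{LZ}. That result covers $r=2$ and any $s\in[s_*(r),\frac{2d}{d+2})$, and in its range it needs neither \eqref{eq:N} nor $u_0\in L^{2m}$.
\end{remark}

\begin{remark}
No energy inequality is claimed. For $d=3$, $r\ge\frac{11}5$, $\nu_0>0$, $u_0\in H^1$ and $\beta\ge1$, solutions in $C([0,T];L^2)\cap L^r([0,T];W^{1,r})$ are unique by \cite[Theorem 1.4]{LZ}. So $s$ cannot be raised to $r$ in that case. The gap $r-s_*(r)$ is always less than $1$ and tends to $\frac12$ as $r\to\infty$. We do not know the optimal value of $s$.
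\end{remark}

The exclusion of $r=2$ is necessary, by the following classical fact (compare \cite{FJR}).

\begin{proposition}\label{prop:r2}
If $r=2$, then \eqref{eq:pl} has at most one solution in $C([0,\infty);L^\infty)$.
\end{proposition}

Thus, for regular data and noise, continuous solutions of \eqref{eq:pl} are unique if and only if the fluid is Newtonian.

We prove Theorem \ref{thm:main} by exchanging the roles of the two nonlinearities. Our perturbations are uniformly small, so the convective term and the time derivative are remainders. The stress $S$ is treated as an independent unknown, and the defect $S-\cA(Du)$ is removed by oscillations of the pair $(Du,S)$. These are modelled on the staircase laminate with which Colombo and Tione \cite{CT} constructed very weak solutions of the planar $p$-Laplace equation. That laminate and the exponent $s_r(b)$ are not ours; we use them in the form given by Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite[Example 3.4 and Appendix]{KMSX}.

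Three further steps are needed for \eqref{eq:pl}. First, for $d\ge3$ only special strain rates can oscillate, so a general state does not lie in the plane of a staircase. Lemma \ref{lem:reduce} moves a small part of the mass so far out that this ceases to matter, at a cost proportional to the defect. Second, Proposition \ref{prop:block} makes the oscillations depend smoothly on the state, which yields continuity in time and adaptedness. Third, for large $r$ the stochastic heat equation need not have solutions in $W^{1,r-1}$ under \eqref{eq:noise}. We replace it by an Ornstein--Uhlenbeck process whose rate depends on frequency and position. Exceptional events are discarded by the Borel--Cantelli lemma, so neither stopping times nor moments of $u_0$ are needed.

\subsection{Further relevant literature}
Convex integration by laminates is developed in \cite{MS}. Staircase laminates are due to Faraco \cite{Far}; see also \cite{AFS}. The example in \cite{CT} disproved a conjecture of Iwaniec and Sbordone \cite{IS}. Subsolutions for fluid equations were introduced by De Lellis and Sz\'ekelyhidi \cite{DLS}, and strain and stress appear as independent unknowns in \cite{LSS}. Buckmaster and Vicol \cite{BV} proved non-uniqueness for the Navier--Stokes equations. Hofmanov\'a, Zhu and Zhu \cite{HZZ19,HZZ} obtained stochastic versions, and from them we take the one-sided mollification in time. Chen, Dong and Zhu \cite{CDZ} avoid stopping times by iterating moment bounds. For $r=2$ and $d=3$, Cheskidov, Zeng and Zhang \cite{CZZ} constructed solutions with continuous energy from any $L^2$ datum; our time-dependent regularization of the datum is in the spirit of their frequency truncation. Berkemeier \cite{Ber} constructed ergodic Leray--Hopf solutions of \eqref{eq:pl} for $d\ge3$ and $r<\frac{2d}{d+2}$.

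\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{s:not} fixes notation, and Section \ref{s:lam} constructs the building blocks. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{s:con}, and Proposition \ref{prop:r2} in Section \ref{s:uni}. Appendix \ref{s:A} treats the noise, and Appendix \ref{s:B} contains two elementary lemmas.

\section{Notations}\label{s:not}

We take $\T^d=\R^d/\mathbb Z^d$; the side length plays no role. Except in Section \ref{s:uni}, $r\ne2$ and $s,m$ are fixed as in \eqref{eq:s}. Unless stated otherwise, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $d,r,s,\nu_0,\nu_1$. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, $\mathbb P$ for the Leray projection and $r'=\frac r{r-1}$.

Matrices carry the Frobenius norm. The trace-free part of $M$ is $M^\circ$, and $(\dv M)_i=\sum_j\partial_jM_{ij}$. We put $a\odot\xi=\frac12(a\otimes\xi+\xi\otimes a)$ and denote by $\cS$ the space of symmetric trace-free $d\times d$ matrices. For a divergence free field $f$ of zero mean let $\cR f=2D\Delta^{-1}f$. Then $\cR f$ takes values in $\cS$ and $\dv\cR f=f$. Moreover $\|\cR f\|_{L^\infty}\lesssim\|f\|_{L^\infty}$, because the Green function of $\Delta$ has an integrable gradient. The homogeneous part of $\cA$ is $\cA_\infty(E)=\nu_1^{r-2}|E|^{r-2}E$.

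A \emph{state} is a pair $Z=(E,S)\in\cZ:=\cS\times\cS$. We define
\[
\rho(Z)=1+|E|+|S|^{\frac1{r-1}},\qquad
\Phi(Z)=|S-\cA(E)|\,\rho(Z)^{s-r+1},\qquad
\Psi(Z)=|E|^s+|S|^m .
\]
The function $\Phi$ measures the defect in the constitutive law. Since $|S|+|\cA(E)|\lesssim\rho(Z)^{r-1}$ and $(r-1)(m-1)=s-r+1\ge0$, we have
\begin{equation}\label{eq:Phi}
|S-\cA(E)|^m\lesssim\Phi(Z)\lesssim\rho(Z)^s\lesssim1+\Psi(Z).
\end{equation}
For $Z\in X:=L^s(\T^d;\cS)\times L^m(\T^d;\cS)$ and $p\in\{1,\frac1m\}$ we set
\[
\cD_p(Z)=\int_{\T^d}\Phi(Z)^p\,\dif x,\qquad\cN_p(Z)=\int_{\T^d}\Psi(Z)^p\,\dif x .
\]
These functionals are uniformly continuous on bounded subsets of $X$ by Lemma \ref{lem:uc}. The value $p=\frac1m$ is needed only to integrate the stress near $t=0$.

\section{Staircase laminates and building blocks}\label{s:lam}

No randomness or time enters this section. For a smooth matrix field $U$ with skew-symmetric part $U^{\rm skew}$ and symmetric part $U^{\rm sym}$, define
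\[
\cV U=\dv U^{\rm skew},\qquad
\Sigma U=\big(\Delta U^{\rm sym}-2D\dv U^{\rm sym}\big)^\circ,\qquad
\cP U=(D\cV U,\Sigma U).
\]
We have $\dv\cV U=0$ and $\dv(\Delta U^{\rm sym}-2D\dv U^{\rm sym})=-\nabla\dv\dv U^{\rm sym}$. Consequently
\begin{equation}\label{eq:pot}
\cV U\text{ is divergence free and }\dv\Sigma U\text{ is a gradient.}
\end{equation}
The operator $\cP$ is homogeneous of order two, has constant coefficients and takes values in $\cZ$. Let
\[
\Lambda=\{(a\odot\xi,0):a\cdot\xi=0\}\cup\{(0,S):S\in\cS\}.
\]
For every $\Gamma\in\Lambda$ there are a unit vector $\xi$ and a constant matrix $U_\Gamma$ such that
\begin{equation}\label{eq:wave}
\cP\big[h(\xi\cdot y)U_\Gamma\big]=h''(\xi\cdot y)\,\Gamma\qquad\text{for all }h\in C^\infty(\R).
\end{equation}
For $\Gamma=(a\odot\xi,0)$ with $|\xi|=1$, take $U_\Gamma=a\otimes\xi-\xi\otimes a$; then $\cV[hU_\Gamma]=h'a$. For $\Gamma=(0,S)$, take a unit eigenvector $\xi$ of $S$ with eigenvalue $c$ and $U_\Gamma=S-c\,\mathrm{Id}$; then $\dv(hU_\Gamma)=0$ and $U_\Gamma^\circ=S$.

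\emph{Laminates} are the finitely supported probability measures on $\cZ$ generated by two rules. Dirac masses are laminates. If $\mu_1,\mu_2$ are laminates whose barycenters differ by an element of $\Lambda$, then every convex combination of $\mu_1$ and $\mu_2$ is a laminate. By induction, a laminate remains one after a translation, or after an atom is replaced by a laminate with that barycenter. Also, every finitely supported probability measure on a set $\{E\}\times\cS$ is a laminate.

The first lemma is the usual realization of laminates (compare \cite{MS}), written for $\cP$.

\begin{lemma}\label{lem:real}
Let $\mu$ be a laminate with barycenter $Z$, let $f:\cZ\to\R^2$ be continuous and let $\eta>0$. There is $U\in C_c^\infty((0,1)^d;\R^{d\times d})$ such that
\[
\Big|\int_{(0,1)^d}f(Z+\cP U)\,\dif y-\int f\,\dif\mu\Big|<\eta .
\]
\end{lemma}

\begin{proof}
For a Dirac mass take $U=0$. Let $\mu=\theta\mu_1+(1-\theta)\mu_2$ with $\theta\in(0,1)$, where the barycenters satisfy $\Gamma=Z_1-Z_2\in\Lambda$. By induction there are potentials $U_1,U_2$ for $\mu_1,\mu_2$ with error less than $\eta/2$.

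Let $\delta>0$ be small. Mollifying a step function of zero mean, we find a smooth $1$-periodic $h$ with $-\theta\le h''\le1-\theta$, such that $h''=1-\theta$ on an interval of length $\theta-\delta$ and $h''=-\theta$ on an interval of length $1-\theta-\delta$. Let $\zeta\in C_c^\infty((0,1)^d;[0,1])$ equal $1$ on $(\delta,1-\delta)^d$, and put
\[
U_0(y)=k^{-2}\zeta(y)h(k\xi\cdot y)U_\Gamma .
\]
By \eqref{eq:wave}, for large $k$ we have $|\cP U_0|\le|\Gamma|+1$. Furthermore, $Z+\cP U_0$ equals $Z_1$ and $Z_2$ on two disjoint open sets of measure $\theta+O(\delta)$ and $1-\theta+O(\delta)$, respectively.

Fill the $i$-th set, up to measure $\delta$, with finitely many disjoint cubes $y_0+(0,l)^d$. On each of them add $l^2U_i((y-y_0)/l)$ to $U_0$. The resulting field $U$ satisfies
\[
\int f(Z+\cP U)\,\dif y=\theta\int f(Z_1+\cP U_1)\,\dif y+(1-\theta)\int f(Z_2+\cP U_2)\,\dif y+O(\delta),
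\]
with an implicit constant independent of $\delta$. Now take $\delta$ small.
\end{proof}

Next we place the staircase of \cite{CT,KMSX} in $\cZ$.

\begin{lemma}\label{lem:stair}
There are $c_1>0$ and $\varsigma\in(0,1)$ with the following property. For all $\tau>0$, $n\in\N$ and $Q\in\cS$ with $|Q|\le c_1\tau^{r-1}$, there is a laminate $\mu$ with barycenter $(0,Q)$ whose atoms $(F,T)$ satisfy $|F|\ge c_1\tau$ and $|T|\lesssim|F|^{r-1}$, and for which
\begin{equation}\label{eq:stair}
\int|F|^s\,\dif\mu\lesssim\tau^s,\qquad\int_{\{T\ne\cA_\infty(F)\}}|F|^s\,\dif\mu\lesssim\varsigma^n\tau^s .
\end{equation}
\end{lemma}

\begin{proof}
Consider the matrices $P=a\odot\xi$ with $a\cdot\xi=0$ and $|P|=1$. They form a symmetric set. This set spans $\cS$, since it contains multiples of $e_i\odot e_j$ and of $(e_i+e_j)\odot(e_i-e_j)$ for $i\ne j$. Its convex hull therefore contains a neighbourhood of $0$. For small $c_1$, the matrix $Q$ is thus a finite convex combination of matrices $-\cA_\infty(\tau P)$. Since all directions $(0,S)$ lie in $\Lambda$, it suffices to treat $Q=-\cA_\infty(\tau P)$.

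Let $(x,y)\in\R^2$ stand for the state $(x\tau P,\,y\cA_\infty(\tau P))$. Both coordinate directions lie in $\Lambda$, and the relation $T=\cA_\infty(F)$ becomes the curve $y=|x|^{r-2}x$. Fix $b>0$ with $s<s_r(b)$. For $\gamma>1$ let $A_k=(b\gamma^k,-\gamma^{k(r-1)})$.

First split the barycenter $(0,-1)$ horizontally into the point $(-1,-1)$ of the curve and $A_0=(b,-1)$. Then split $A_0$ horizontally into $(-1,-1)$ and $(b\gamma,-1)$. Finally split $(b\gamma,-1)$ vertically into the point $(b\gamma,(b\gamma)^{r-1})$ of the curve and $A_1$. In the last two splittings, the points off the curve receive the weights
\[
\theta_1=\frac{b+1}{b\gamma+1},\qquad\theta_2=\frac{(b\gamma)^{r-1}+1}{(b\gamma)^{r-1}+\gamma^{r-1}} .
\]
At $\gamma=1$ we have $\theta_1\theta_2=1$ and $\frac{\dif}{\dif\gamma}\log(\theta_1\theta_2)=-s_r(b)$. Hence we can fix $\gamma>1$ with
\[
\varsigma:=\theta_1\theta_2\gamma^s<1 .
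\]

The map $(x,y)\mapsto(\gamma x,\gamma^{r-1}y)$ preserves the curve and the coordinate directions, and it sends $A_k$ to $A_{k+1}$. So we can repeat the last two splittings at $A_1,\dots,A_{n-1}$. The atoms created from $A_k$ have total mass at most $(\theta_1\theta_2)^k$, and they satisfy $\min\{1,b\}\gamma^k\le|x|\lesssim\gamma^k$. The only atom left off the curve is $A_n$, whose mass is at most $(\theta_1\theta_2)^n$. Summing the geometric series $\sum_k\varsigma^k$ gives \eqref{eq:stair}. The bounds on the atoms hold once $c_1\le\min\{1,b\}$.
\end{proof}

The following lemma treats an arbitrary state and the inhomogeneous law $\cA$.

\begin{lemma}\label{lem:reduce}
There is $C_0\ge1$ such that every $Z\in\cZ$ is the barycenter of a laminate $\mu$ with
\[
\int\Phi(Z')\,\dif\mu(Z')\le\frac12\Phi(Z),\qquad\int\Psi(Z'-Z)\,\dif\mu(Z')\le C_0\Phi(Z).
\]
\end{lemma}

\begin{proof}
Write $Z=(E,S)$ and $R=S-\cA(E)$. If $R=0$, take $\mu=\delta_Z$. Otherwise put $\tau=L\rho(Z)$, with $L\ge1$ to be fixed. All implicit constants below are independent of $L$, $n$ and $Z$. If $L$ is large, then for all $Z$
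\[
|R|+|\cA(E)|\le\tfrac12c_1\tau^{r-1},\qquad 2\rho(Z)\le c_1\tau .
\]
Define
\[
\theta=\frac{2|R|}{c_1\tau^{r-1}}\in(0,1],\qquad Q=\cA(E)+\frac R\theta .
\]
Then $|Q|\le c_1\tau^{r-1}$ and $Z=(1-\theta)(E,\cA(E))+\theta(E,Q)$. Let $\mu_Q$ be the laminate of Lemma \ref{lem:stair}, and let $\tilde\mu_Q$ be its translate by $(E,0)$. The measure
\[
\mu=(1-\theta)\delta_{(E,\cA(E))}+\theta\tilde\mu_Q
\]
is a laminate with barycenter $Z$. By the choice of $\theta$ and $\tau$,
\begin{equation}\label{eq:cost}
\theta\tau^s=2c_1^{-1}L^{s-r+1}\Phi(Z).
\end{equation}

Let $Z'=(E+F,T)$ be an atom of $\tilde\mu_Q$. We have $|F|\ge c_1\tau\ge2\rho(Z)$ and $|T|\lesssim|F|^{r-1}$. Therefore
\[
\rho(Z')\lesssim|F|,\qquad\Phi(Z')\lesssim|F|^s,\qquad\Psi(Z'-Z)\lesssim|F|^s .
\]
If $T=\cA_\infty(F)$, Lemma \ref{lem:A} and the bound $1+|E|\le\tau/L\lesssim|F|/L$ give the better estimate
\[
\Phi(Z')\lesssim(1+|E|)|F|^{r-2}|F|^{s-r+1}\lesssim L^{-1}|F|^s .
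\]
As $\Phi$ vanishes at $(E,\cA(E))$, we obtain from \eqref{eq:stair} and \eqref{eq:cost}
\[
\int\Phi\,\dif\mu\lesssim\theta\tau^s(L^{-1}+\varsigma^n)\lesssim\big(L^{s-r}+L^{s-r+1}\varsigma^n\big)\Phi(Z).
\]
Since $s<r$, the first assertion follows by fixing $L$ large and then $n$ large. Finally, by \eqref{eq:Phi}, \eqref{eq:stair} and \eqref{eq:cost},
\[
\int\Psi(Z'-Z)\,\dif\mu\lesssim|R|^m+\theta\tau^s\lesssim L^{s-r+1}\Phi(Z).\qedhere
\]
\end{proof}

Averaging two potentials may destroy these estimates. To obtain smooth dependence on $Z$, we instead give each potential a share of the period cell and let the shares vary.

\begin{proposition}\label{prop:block}
Let $K\ge1$ and $\delta>0$. There is a smooth map $V:[0,1]\times\cZ\times\T^d\to\R^{d\times d}$ with $V(0,\cdot,\cdot)=0$ such that, for all $\chi\in[0,1]$ and $|Z|\le K$,
\begin{align}
\int_{\T^d}\Phi\big(Z+\cP_yV(\chi,Z,y)\big)\,\dif y&\le
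\begin{cases}\Phi(Z)+\delta,&\chi<1,\\ \frac12\Phi(Z)+\delta,&\chi=1,\end{cases}\label{eq:b1}\\
\int_{\T^d}\Psi\big(\cP_yV(\chi,Z,y)\big)\,\dif y&\le C_0\Phi(Z)+\delta .\label{eq:b2}
\end{align}
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:real} and \ref{lem:reduce}, for each $Z$ there is $U\in C_c^\infty((0,1)^d;\R^{d\times d})$ with
\begin{equation}\label{eq:open}
\int\Phi(Z+\cP U)\,\dif y<\frac12\Phi(Z)+\frac\delta2,\qquad\int\Psi(\cP U)\,\dif y<C_0\Phi(Z)+\frac\delta2 .
\end{equation}
For fixed $U$ these conditions are open in $Z$. By compactness, the ball $\{|Z|\le K\}$ is covered by open sets $O_1,\dots,O_J$ on which \eqref{eq:open} holds with fixed potentials $U_1,\dots,U_J$. Extend these periodically. Choose nonnegative $\psi_j\in C_c^\infty(O_j)$ with $\sum_j\psi_j=1$ on the ball, and set
\[
\Theta_0=0,\qquad\Theta_j(\chi,Z)=\chi\sum_{i\le j}\psi_i(Z).
\]
Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. Given $N\in\N$, define on the slab $\{k/N\le y_1<(k+1)/N\}$, $0\le k<N$,
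\[
V(\chi,Z,y)=N^{-2}\sum_{j=1}^Jc_{jk}U_j(Ny),\qquad c_{jk}=H(N\Theta_j-k)-H(N\Theta_{j-1}-k).
\]
Each $U_j(Ny)$ vanishes near the boundaries of the slabs, so $V$ is smooth. It vanishes for $\chi=0$. We have $c_{jk}\ge0$ and $\sum_jc_{jk}=H(N\Theta_J-k)\le1$. Hence $\cP_yV=\sum_jc_{jk}(\cP U_j)(Ny)$ is bounded independently of $N$.

Fix $\chi$ and $|Z|\le K$. Call $k$ exceptional if $(k,k+1)$ contains one of the numbers $N\Theta_j$. There are at most $J$ exceptional slabs, and they contribute $O(J/N)$ to the integrals in \eqref{eq:b1} and \eqref{eq:b2}, uniformly in $\chi$ and $Z$.

On any other slab there are two possibilities. The first is that all $c_{jk}$ vanish, so that $V=0$; this cannot occur when $\chi=1$. The second is that one $c_{jk}$ equals $1$ and the others vanish. Then $\psi_j(Z)>0$, so $Z\in O_j$, and the averages over the slab obey \eqref{eq:open}. Summing over the slabs and taking $N$ large proves the claim.
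\end{proof}

\section{Construction of global probabilistically strong solutions}\label{s:con}

We iterate within the following class.

\begin{definition}\label{def:sub}
A \emph{subsolution} is an $(\mathcal F_t)$-adapted pair $(u,S)$ such that, $\bP$-a.s.,
\begin{gather*}
u\in C([0,\infty);L^2_\sigma)\cap C((0,\infty);W^{1,s}\cap L^m),\qquad S\in C((0,\infty);L^m(\T^d;\cS)),\\
|Du|^{r-1}+|S|\in L^1_{\rm loc}([0,\infty);L^1),
\end{gather*}
and \eqref{eq:weak} holds with $S$ in place of $\cA(Du)$. Its \emph{state} is $Z=(Du,S)\in C((0,\infty);X)$.
\end{definition}

The noise enters only through the next proposition, which is proved in Appendix \ref{s:A}.

\begin{proposition}\label{prop:z}
There are adapted processes $z\in C([0,\infty);W^{1,r})$ and $H_z\in C([0,\infty);L^{r'}(\T^d;\cS))$, vanishing at $t=0$, such that $z$ is divergence free with zero mean and
\begin{equation}\label{eq:z}
z(t)=B(t)+\int_0^t\dv H_z\,\dif t'.
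\end{equation}
If $\beta>\frac d2$, they can be chosen with $z\in C([0,\infty);W^{1,p})$ and $H_z\in C([0,\infty);L^p)$ for all $p<\infty$.
\end{proposition}

For $q\in\N_0$ put
\[
\tau_q=2^{-q},\qquad I_q=[\tau_{q+1},q+1],\qquad\alpha_q=\frac{q+1}{q+2},\qquad
\vartheta_q(t)=\begin{cases}1,&t<\tau_q,\\ \frac12,&t\ge\tau_q.\end{cases}
\]
One step of the iteration is as follows.

\begin{proposition}\label{prop:it}
Let $q\in\N_0$ and $\eps\in(0,1)$, and let $(u_q,S_q)$ be a subsolution with state $Z_q$. There is a subsolution $(u_{q+1},S_{q+1})$, with state $Z_{q+1}$, which coincides with $(u_q,S_q)$ for $t\le\tau_{q+1}$ and has the following properties. The increment $w_{q+1}=u_{q+1}-u_q$ is smooth, and $\bP$-a.s.
\begin{equation}\label{eq:it1}
\sum_{k=0}^q\sup_{t\ge0}\|\partial_t^kw_{q+1}(t)\|_{C^{\alpha_q}}\le\eps .
\end{equation}
On an event $\Omega_q$ with $\bP(\Omega_q)\ge1-\eps$ we have, for all $t\in I_q$ and $p\in\{1,\frac1m\}$,
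\begin{align}
\cD_p(Z_{q+1}(t))&\le\vartheta_q(t)^p\,\cD_p(Z_q(t))+\eps,\label{eq:it2}\\
\cN_p(Z_{q+1}(t)-Z_q(t))&\le C_0\,\cD_p(Z_q(t))+\eps.\label{eq:it3}
\end{align}
\end{proposition}

We postpone the proof to Section \ref{s:proof} and first deduce that every subsolution is a uniform limit of solutions.

\begin{theorem}\label{thm:h}
Let $(\bar u,\bar S)$ be a subsolution with state $\bar Z$, and let $\eps\in(0,1)$. There is a solution $u\in C([0,\infty);L^2)\cap C((0,\infty);W^{1,s})$ of \eqref{eq:pl} such that, $\bP$-a.s., $u-\bar u\in C^\infty([0,\infty);C^\alpha)$ for all $\alpha\in(0,1)$ and
\begin{align}
\|u(t)-\bar u(t)\|_{L^\infty}&\le\eps\min\{1,t^2\}&&\text{for all }t\ge0,\label{eq:h1}\\
\|u(t)-\bar u(t)\|_{W^{1,s}}^s&\lesssim\cD_1(\bar Z(t))+t&&\text{for }0<t\le t_0,\label{eq:h2}
\end{align}
where $t_0>0$ is random.
\end{theorem}

\begin{proof}
Start from $(\bar u,\bar S)$ at level $q=0$, and apply Proposition \ref{prop:it} at level $q$ with $\eps_q=\eps8^{-q-1}$ in place of $\eps$. By \eqref{eq:it1}, the series $\sum_qw_{q+1}$ converges with all its time derivatives in $C^\alpha$, uniformly in $t$, for every $\alpha<1$. Thus $u=\bar u+\sum_qw_{q+1}$ is adapted and belongs to $C([0,\infty);L^2_\sigma)$. Since $w_{q+1}(t)=0$ for $t\le\tau_{q+1}$, we have
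\[
\|w_{q+1}(t)\|_{L^\infty}\le\eps\,\tau_{q+1}\min\{1,t^2\}.
\]
Summation gives \eqref{eq:h1}.

By the Borel--Cantelli lemma, for almost every $\omega$ there is $q_0$ such that $\omega\in\Omega_q$ for all $q\ge q_0$. Fix such an $\omega$.

\emph{Positive times.} Let $J\subset(0,\infty)$ be a compact interval. For all large $q$ we have $J\subset I_q$ and $\vartheta_q=\frac12$ on $J$. Hence \eqref{eq:it2} and \eqref{eq:it3} yield
\[
\sup_J\cD_1(Z_q)+\sup_J\cN_1(Z_{q+1}-Z_q)\le C(\omega,J)2^{-q}.
\]
So $Z_q$ converges in $C(J;X)$ to a pair $(Du,S)$, and $u\in C(J;W^{1,s})$ by Korn's inequality, as $s>1$. The continuity of $\cD_1$ gives $\cD_1(Du(t),S(t))=0$. In other words, $S(t)=\cA(Du(t))$ for every $t>0$.

\emph{Small times.} Put $t_0=\tau_{q_0}$, and let $t\in(\tau_{k+1},\tau_k]$ with $k\ge q_0$. Then $Z_q(t)=\bar Z(t)$ for $q\le k$. For $q\ge k$ we have $t\in I_q$ and $\eps_q\le8^{-(q-k)}t$, and for $q>k$ we have $\vartheta_q(t)=\frac12$. Iterating \eqref{eq:it2} and then using \eqref{eq:it3}, we find
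\[
\cD_p(Z_q(t))+\cN_p(Z_{q+1}(t)-Z_q(t))\lesssim2^{-p(q-k)}\big(\cD_p(\bar Z(t))+t\big),\qquad q\ge k .
\]
For $p=1$ we take $s$-th roots and sum over $q$. With Korn's inequality this proves \eqref{eq:h2}. For $p=\frac1m$ we use $\|S_{q+1}-S_q\|_{L^1}\le\cN_{1/m}(Z_{q+1}-Z_q)$ and $\Phi^{1/m}\lesssim\rho^{r-1}$. This gives
\[
\sup_q\|S_q(t)\|_{L^1}\lesssim1+\int_{\T^d}\big(|D\bar u(t)|^{r-1}+|\bar S(t)|\big)\,\dif x,\qquad0<t\le t_0 .
\]
The right-hand side is integrable on $(0,t_0)$.

By dominated convergence, $S_q\to\cA(Du)$ in $L^1_{\rm loc}([0,\infty);L^1)$. Since $u_q-u\to0$ uniformly, we can pass to the limit in the equation for $(u_q,S_q)$ and obtain \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $z,H_z$ from Proposition \ref{prop:z}, using its second assertion if $\beta>\frac d2$. The first alternative in \eqref{eq:N} implies $W^{1,r}\subset L^{2m}$. Since $s<r$ and $m<r'$, in either case
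\[
z\in C([0,\infty);W^{1,s}\cap L^{2m}),\qquad H_z\in C([0,\infty);L^m).
\]

Fix $\kappa>0$ with $\kappa r(d+2)<2$. We construct adapted processes $v$ and $H_v$ with
\[
v(t)=u_0+\int_0^t\mathbb P\dv H_v\,\dif t'.
\]
For general $u_0\in L^2_\sigma$, let
\[
v(t)=e^{t^\kappa\Delta}u_0,\qquad H_v(t)=2\kappa t^{\kappa-1}Dv(t).
\]
Both are smooth for $t>0$, and $v\in C([0,\infty);L^2_\sigma)$. The heat semigroup satisfies
\[
\|H_v(t)\|_{L^2}\lesssim t^{\kappa/2-1}\|u_0\|_{L^2},\qquad\|Dv(t)\|_{L^\infty}\lesssim t^{-\kappa(d+2)/4}\|u_0\|_{L^2}.
\]
So $|H_v|$ and $|Dv|^{r-1}$ are integrable up to $t=0$.

If $u_0\in W^{1,s}\cap L^{2m}$, which includes case (ii), we take instead
\[
H_v(t)=e^{t^\kappa\Delta}H_0,\qquad H_0=\cA(Du_0)-(u_0\otimes u_0)^\circ\in L^m,
\]
and define $v$ by the integral above. Then $H_v\in C([0,\infty);L^m)$. Summing the Fourier series gives
\[
\|\mathbb P\dv H_v(t)\|_{C^1}\lesssim t^{-\kappa(d+2)/2}\|H_0\|_{L^1},
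\]
which is integrable at $0$. Hence $v-u_0\in C([0,\infty);C^1)$.

Fix a smooth $e\in L^2_\sigma$ with $\|e\|_{L^2}=1$. In both cases, for each $j\in\N$ the pair
\[
\bar u^j=v+z+jt^2e,\qquad\bar S^j=(\bar u^j\otimes\bar u^j)^\circ+H_v+H_z+2jt\,\cR e
\]
is a subsolution. Let $u^j$ be the solution given by Theorem \ref{thm:h} with $\eps=\frac14$. By \eqref{eq:h1},
\[
\big|\langle u^j(t)-v(t)-z(t),e\rangle-jt^2\big|\le\tfrac14t^2 .
\]
For $t>0$, the sequence $\langle u^j(t),e\rangle$ is therefore $\bP$-a.s.\ strictly increasing in $j$. The numbers $\mathbf E\arctan\langle u^j(t),e\rangle$ are then distinct, and so are the laws of the $u^j(t)$.

In case (i), the state $\bar Z^j$ belongs to $C([0,\infty);X)$ and equals $(Du_0,\cA(Du_0))$ at $t=0$. Thus $\cD_1(\bar Z^j(t))\to0$ as $t\to0$, and \eqref{eq:h2} gives the continuity of $u^j$ in $W^{1,s}$ at $t=0$. In case (ii), each of $v$, $z$ and $u^j-\bar u^j$ lies in $C([0,\infty);C^\alpha)$ for all $\alpha<1$.
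\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $r>2$ and $s=r-1$, then $m=1$ and $\frac1r-\frac1d<\frac12$, so Theorem \ref{thm:main}(i) applies. Let now $r\ge\frac{3d+2}{d+2}$ and $s\in[r-1,s_*(r))$. Since $r\ge\frac{3d}{d+2}$,
\[
\frac1r-\frac1d\le\frac1{2r'}<\frac1{2m}.
\]
Moreover $d(3-r)\le2(r-1)\le2s$. This is equivalent to $\frac1s-\frac1d\le\frac1{2m}$, so $W^{1,s}\subset L^{2m}$. Again Theorem \ref{thm:main}(i) applies, and (a) follows.

For (b) with $r>2$, take $u_0$ with the given law, independent of $B$. The solutions just constructed have different laws. For $r\le2$ and $d\ge3$ we have $r<\frac{3d+2}{d+2}$, and the assertion is \cite[Corollary 1.2]{LZ}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:it}}\label{s:proof}
We choose deterministic parameters in the order $M$, $\delta$, $K$, $\ell$, $\lambda$.

\subsubsection{Choice of parameters}
By the continuity of paths, there is $M$ such that the event
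\[
\Omega'=\Big\{\sup_{t\in I_q}\big(\|Z_q(t)\|_X+\|u_q(t)\|_{L^m}\big)\le M\Big\}
\]
has probability at least $1-\eps/2$. By \eqref{eq:Phi} there is $M_1$ such that, for $Y,W\in X$,
\begin{equation}\label{eq:M1}
\|Y\|_X\le M+1,\quad\cN_1(W)\le C_0\cD_1(Y)+2\quad\Longrightarrow\quad\|Y\|_X+\|W\|_X+2\le M_1 .
\end{equation}
Let $\varpi$ be a common nondecreasing modulus of continuity of the functionals $\cD_p,\cN_p$ on the ball of radius $M_1$ in $X$. Fix $\delta\in(0,1)$ with
\begin{equation}\label{eq:delta}
(1+C_0)\varpi(2\delta)+2\delta^{1/m}\le\eps .
\end{equation}

\subsubsection{Mollification}
Let $Z^K=\min\{1,K/|Z_q|\}Z_q$ for $t>0$, and $Z^K=0$ for $t\le0$. This process is bounded by $K$ and continuous in measure for $t>0$. Hence $Z^K\in C((0,\infty);X)$. The continuous functions $t\mapsto\|Z_q(t)-Z^K(t)\|_X$ decrease to $0$ as $K\to\infty$, and the convergence is uniform on $I_q$ by Dini's theorem.

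Let $Z_\ell$ be the convolution of $Z^K$ with nonnegative mollifiers of width $\ell$ in space and time, where the time mollifier is supported in $(0,\ell)$. Then $Z_\ell$ is smooth and adapted, and $|Z_\ell|\le K$. Every derivative of $Z_\ell$ is bounded on $[0,\infty)\times\T^d$ by a deterministic constant. For fixed $K$ we have $Z_\ell\to Z^K$ in $C(I_q;X)$ $\bP$-a.s.\ as $\ell\to0$. We can therefore fix $K$ and then $\ell$ so that
\[
\Omega_q=\Omega'\cap\Big\{\sup_{t\in I_q}\|Z_q(t)-Z_\ell(t)\|_X\le\delta\Big\}
\]
has probability at least $1-\eps$.

\subsubsection{Construction of $u_{q+1}$}
Let $V$ be given by Proposition \ref{prop:block} for these $K$ and $\delta$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=0$ on $[0,\tau_{q+1}]$ and $\chi=1$ on $[\tau_q,\infty)$. For $\lambda\in\N$ define
\[
U_{q+1}(t,x)=\lambda^{-2}V\big(\chi(t),Z_\ell(t,x),\lambda x\big),\qquad w_{q+1}=\cV U_{q+1},\qquad u_{q+1}=u_q+w_{q+1}.
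\]
The field $w_{q+1}$ is smooth, adapted, divergence free and of zero mean. It vanishes for $t\le\tau_{q+1}$.

\subsubsection{Estimates of $w_{q+1}$}
From now on $C$ and $C_k$ denote deterministic constants independent of $t$ and $\lambda$. A factor $\lambda$ arises only when a space derivative falls on the last argument of $V$. Hence
\begin{equation}\label{eq:w}
\|\partial_t^kw_{q+1}\|_{L^\infty}\le C_k\lambda^{-1},\qquad\|\nabla\partial_t^kw_{q+1}\|_{L^\infty}\le C_k,\qquad\|\cP U_{q+1}-W\|_{L^\infty}\le C\lambda^{-1},
\end{equation}
where
\[
W(t,x)=(\cP_yV)\big(\chi(t),Z_\ell(t,x),\lambda x\big).
\]
Interpolation gives $\|\partial_t^kw_{q+1}(t)\|_{C^{\alpha_q}}\le C_k\lambda^{\alpha_q-1}$. So \eqref{eq:it1} holds for large $\lambda$.

\subsubsection{Construction of the stress}
We set
\[
S_{q+1}=S_q+\Sigma U_{q+1}+\cR\partial_tw_{q+1}+\big(u_q\otimes w_{q+1}+w_{q+1}\otimes u_q+w_{q+1}\otimes w_{q+1}\big)^\circ .
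\]
By \eqref{eq:pot}, the term $\Sigma U_{q+1}$ does not contribute when tested against the gradient of a divergence free field. The last two terms account for the changes in $\partial_tu$ and in $u\otimes u$. Thus $(u_{q+1},S_{q+1})$ satisfies the equation in Definition \ref{def:sub}. It is adapted, has the required regularity, and equals $(u_q,S_q)$ for $t\le\tau_{q+1}$.

By \eqref{eq:w} and the boundedness of $\cR$ on $L^\infty$, on $\Omega_q$ we have
\begin{equation}\label{eq:err}
\sup_{t\in I_q}\|Z_{q+1}(t)-Z_q(t)-W(t)\|_X\le C(1+M)\lambda^{-1}\le\delta
\end{equation}
for large $\lambda$.

\subsubsection{Estimate of the defect}
Let $f$ be continuous on the compact set $[0,1]\times\{|Z|\le K\}\times\T^d$. Freeze $Z_\ell(t,\cdot)$ on cubes of side $1/\lambda$. Since its Lipschitz constant has a deterministic bound,
\[
\int_{\T^d}f\big(\chi,Z_\ell(x),\lambda x\big)\,\dif x-\int_{\T^d}\int_{\T^d}f\big(\chi,Z_\ell(x),y\big)\,\dif y\,\dif x\longrightarrow0\qquad\text{as }\lambda\to\infty,
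\]
uniformly in $t$ and $\omega$. We apply this to $f=\Phi(Z+\cP_yV)^p$ and to $f=\Psi(\cP_yV)^p$. The integral in $y$ is estimated by Jensen's inequality, \eqref{eq:b1}, \eqref{eq:b2} and the subadditivity of $a\mapsto a^p$. For large $\lambda$, all $t$ and both values of $p$ we obtain
\begin{equation}\label{eq:avg}
\cD_p(Z_\ell+W)\le\vartheta_q^p\,\cD_p(Z_\ell)+2\delta^p,\qquad\cN_p(W)\le C_0\,\cD_p(Z_\ell)+2\delta^p .
\end{equation}
Fix $\lambda$ so that \eqref{eq:it1}, \eqref{eq:err} and \eqref{eq:avg} hold.

Let $\omega\in\Omega_q$ and $t\in I_q$. By the definition of $\Omega_q$ and \eqref{eq:err},
\[
\|Z_q-Z_\ell\|_X\le\delta,\qquad\|Z_{q+1}-(Z_\ell+W)\|_X\le2\delta,\qquad\|(Z_{q+1}-Z_q)-W\|_X\le\delta .
\]
By \eqref{eq:M1} with $Y=Z_\ell$, the six fields compared here lie in the ball of radius $M_1$. Hence \eqref{eq:avg} implies
\begin{align*}
\cD_p(Z_{q+1})&\le\vartheta_q^p\,\cD_p(Z_q)+2\varpi(2\delta)+2\delta^{1/m},\\
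\cN_p(Z_{q+1}-Z_q)&\le C_0\,\cD_p(Z_q)+(1+C_0)\varpi(2\delta)+2\delta^{1/m}.
\end{align*}
In view of \eqref{eq:delta}, these inequalities give \eqref{eq:it2} and \eqref{eq:it3}. This proves Proposition \ref{prop:it}.\qed

\section{Uniqueness in the Newtonian case}\label{s:uni}

\begin{proof}[Proof of Proposition \ref{prop:r2}]
Let $u,v\in C([0,\infty);L^\infty)$ be solutions, and put $w=u-v$. For $r=2$ we have $\dv\cA(Dw)=\frac12\Delta w$, and the noise cancels in the equation for $w$. Testing with divergence free Fourier modes gives
\[
w(t)=-\int_0^te^{\frac12(t-t')\Delta}\,\mathbb P\dv(u\otimes w+w\otimes v)(t')\,\dif t'.
\]
Thus, for $t\le T$,
\[
\|w(t)\|_{L^2}\le C(\omega,T)\int_0^t(t-t')^{-1/2}\|w(t')\|_{L^2}\,\dif t'.
\]
The singular Gronwall inequality yields $w=0$.
\end{proof}

\appendix

\section{Estimates of the stochastic part}\label{s:A}

\begin{proof}[Proof of Proposition \ref{prop:z}]
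Here implicit constants may also depend on $G$, $\beta$, a time horizon $T$, and the exponents $\gamma,p$ below.

Let $(\Delta_k)_{k\ge0}$ be a Littlewood--Paley decomposition of functions with zero mean. Let $\tilde\Delta_k$ be slightly wider annular cut-offs with $\tilde\Delta_k\Delta_k=\Delta_k$, and put $\Pi_k=\mathbb P\tilde\Delta_k$. The standard kernel bounds give
\begin{equation}\label{eq:LP}
\|\Pi_kf\|_{W^{1,p}}\lesssim2^k\|f\|_{L^p},\qquad\|\cR\Pi_kf\|_{L^p}\lesssim2^{-k}\|f\|_{L^p}.
\end{equation}
Set $B_k=\Delta_kB$ and $g_k(x)^2=\mathbf E|B_k(1,x)|^2$. By \eqref{eq:noise} and Bernstein's inequality,
\[
\|g_k\|_{L^2}\lesssim2^{-k\beta},\qquad\|g_k\|_{L^\infty}\lesssim2^{k(d/2-\beta)}.
\]
Each component of $B_k(\cdot,x)$ is a standard Brownian motion multiplied by a number not exceeding $g_k(x)$. For $\gamma\in(0,\frac12)$, the $\gamma$-H\"older seminorm on $[0,T]$ therefore satisfies
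\[
\mathbf E[B_k(\cdot,x)]_\gamma^p\lesssim g_k(x)^p .
\]

Given a deterministic continuous rate $a_k:\T^d\to(0,\infty)$, define for each $x$
\[
y_k(t)=e^{-a_kt}B_k(t)+a_k\int_0^te^{-a_k(t-t')}\big(B_k(t)-B_k(t')\big)\,\dif t'.
\]
This process is continuous and adapted, and it solves $y_k(t)=B_k(t)-\int_0^ta_ky_k\,\dif t'$. The formula shows that
\[
|y_k(t,x)|\le2a_k(x)^{-\gamma}[B_k(\cdot,x)]_\gamma\qquad\text{for }t\le T .
\]
Put $z_k=\Pi_ky_k$ and $H_k=-\cR\Pi_k(a_ky_k)$. Both vanish at $t=0$. Since $\Pi_kB_k=B_k$, we have $z_k(t)=B_k(t)+\int_0^t\dv H_k\,\dif t'$. By \eqref{eq:LP} and Fubini's theorem, for every $p\in[1,\infty)$,
\begin{equation}\label{eq:zk}
\mathbf E\sup_{t\le T}\|z_k\|_{W^{1,p}}\lesssim\|2^ka_k^{-\gamma}g_k\|_{L^p},\qquad
\mathbf E\sup_{t\le T}\|H_k\|_{L^p}\lesssim\|2^{-k}a_k^{1-\gamma}g_k\|_{L^p}.
\end{equation}

Let $h_k=1+2^{k\beta}g_k$. Then $\|h_k\|_{L^2}\lesssim1$ and $1\le h_k\lesssim2^{kd/2}$. Choose
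\[
a_k^{1/2}=2^kh_k^{1-2/r},\qquad(d+2)\big(\tfrac12-\gamma\big)\le\tfrac\beta2 .
\]
Then $a_k\lesssim2^{k(d+2)}$, and so $a_k^{1/2-\gamma}\lesssim2^{k\beta/2}$. Since $g_k\le2^{-k\beta}h_k$, it follows that
\[
2^ka_k^{-\gamma}g_k\lesssim2^{-k\beta/2}h_k^{2/r},\qquad2^{-k}a_k^{1-\gamma}g_k\lesssim2^{-k\beta/2}h_k^{2/r'}.
\]
The first bound in \eqref{eq:zk} with $p=r$, and the second with $p=r'$, are thus $O(2^{-k\beta/2})$. Hence the series $z=\sum_kz_k$ and $H_z=\sum_kH_k$ converge $\bP$-a.s.\ in $C([0,T];W^{1,r})$ and $C([0,T];L^{r'})$ for every $T$. Summing the equations for $z_k$ gives \eqref{eq:z}.

If $\beta>\frac d2$, take $a_k=4^k$ instead. Both bounds in \eqref{eq:zk} are then $O(2^{k(1-2\gamma+d/2-\beta)})$ for every $p$. This is summable when $\gamma$ is close to $\frac12$.
\end{proof}

\section{Some technical tools}\label{s:B}

\subsection{Comparison of $\cA$ and $\cA_\infty$}

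\begin{lemma}\label{lem:A}
If $E,F\in\cS$ and $|F|\ge2(1+|E|)$, then
\[
|\cA(E+F)-\cA_\infty(F)|\lesssim(1+|E|)|F|^{r-2}.
\]
\end{lemma}

\begin{proof}
The map $(a,Q)\mapsto(a\nu_0+\nu_1|Q|)^{r-2}Q$ is positively homogeneous of degree $r-1$. It is Lipschitz on the compact set $\{0\le a\le1,\ \frac12\le|Q|\le\frac32\}$. Compare its values at $|F|^{-1}(1,E+F)$ and $|F|^{-1}(0,F)$, and multiply by $|F|^{r-1}$.
\end{proof}

\subsection{Continuity of the functionals}

\begin{lemma}\label{lem:uc}
For $p\in\{1,\frac1m\}$, the functionals $\cD_p$ and $\cN_p$ are uniformly continuous on bounded subsets of $X$.
\end{lemma}

\begin{proof}
For $(a,E,S)\in[0,\infty)\times\cZ$ put $\hat\Psi(a,E,S)=\Psi(E,S)$ and
\[
\hat\Phi(a,E,S)=\big|S-(a\nu_0+\nu_1|E|)^{r-2}E\big|\,\big(a+|E|+|S|^{\frac1{r-1}}\big)^{s-r+1}.
\]
Let $f\in\{\Phi,\Psi\}$. The function $\hat f$ is continuous, $\hat f(1,\cdot)=f$, and
\[
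\hat f(la,lE,l^{r-1}S)=l^s\hat f(a,E,S)\qquad\text{for }l>0 .
\]
Rescaling with $l=1/\rho(Z)$ moves $(1,Z)$ into a fixed compact set. By uniform continuity near that set, for each $\eta>0$ there is $\iota>0$ such that
\[
\Psi(Y)\le\iota\rho(Z)^s\quad\Longrightarrow\quad|f(Z+Y)-f(Z)|\le\eta\rho(Z)^s .
\]
If instead $\Psi(Y)>\iota\rho(Z)^s$, then \eqref{eq:Phi} gives $f(Z+Y)+f(Z)\lesssim(1+\iota^{-1})\Psi(Y)$. Therefore, for $Z,Y\in X$,
\[
\int_{\T^d}|f(Z+Y)-f(Z)|\,\dif x\le\eta\int_{\T^d}\rho(Z)^s\,\dif x+C_\eta\cN_1(Y).
\]
This proves the case $p=1$. The case $p=\frac1m$ follows from $|a^p-b^p|\le|a-b|^p$ and Jensen's inequality.
\end{proof}

\end{document}
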